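\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=2cm]{geometry}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\h}{\mathfrak{H}}
\DeclareMathOperator{\imag}{Im}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\darg}{darg}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\SL}{SL}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\begin{center}
\Large
\textbf{A short proof of the Mahler measure identity for $X_1(13)$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{.5cm}

\emph{Abstract.}
We give a short proof of Brunault's formula expressing the Mahler measure of a plane model of $X_1(13)$ as an $L$-value of a cusp form of weight $2$. We write the logarithms of two modular units along one vertical line as integrals of theta functions. Positivity of these theta functions locates Deninger's cycle, and Fubini's theorem produces the $L$-value. Every step can be checked by hand.

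\vspace{.5cm}

For a non-zero polynomial $P\in\C[x,y]$, the Mahler measure is the mean value
\[
m(P)=\frac{1}{4\pi^2}\int_0^{2\pi}\!\!\int_0^{2\pi}\log|P(e^{i\theta_1},e^{i\theta_2})|\,d\theta_1\,d\theta_2 .
\]
Deninger \cite{deninger} interpreted such means as regulator integrals, and Boyd \cite{boyd} found experimentally that many of them are $L$-values. We are concerned with the polynomial
\[
P=y^2x(x-1)+y(-x^3+x^2+2x-1)-x^2+x,
\]
which is Lecacheux's equation \cite{lecacheux} for the genus $2$ curve $X_1(13)$. Our purpose is to simplify the proof of the following result of Brunault \cite{brunault13}.

\begin{thm}\label{main}
Let $f\in S_2(\Gamma_1(13))$ be the cusp form
\[
f=2q-3q^2-2q^3+q^4+6q^6-q^9-3q^{10}-4q^{12}-5q^{13}+O(q^{15}).
\]
Then $m(P)=2L'(f,0)$.
\end{thm}

The only earlier proof we know is the one in \cite{brunault13}. It uses an explicit form of Beilinson's theorem, a variant of a formula of Merel, calculations with Manin symbols and Atkin--Lehner operators, and a numerical evaluation of periods. None of these is needed here.

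Brunault suggested, without carrying it out, that one could use instead the Mellit--Brunault regulator formula, proved in \cite{zudilin} and extended in \cite{siegel} by the method of Rogers and Zudilin \cite{rz}. This is the work closest to ours, but we do not assume that formula. The case we need follows from one change of variables in an absolutely convergent triple integral, and the regularized $L$-values and Clausen terms of \cite{zudilin,siegel} never appear. Moreover, the same integral representation determines the path of integration, which the regulator formula does not do.

Besides standard analysis, we use four classical facts: Jacobi's triple product, Weierstrass's three-term theta identity, the modularity of Hecke's Eisenstein series of weight $1$, and the fact that $S_2(\Gamma_1(13))$ has dimension $2$ and contains a normalized eigenform whose coefficients are algebraic integers.

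\section{Deninger's method}

In this section we write $m(P)$ as the integral of
\[
\eta(x,y)=\log|x|\darg y-\log|y|\darg x
\]
along a path on the curve $P=0$, as in \cite{deninger}, leaving ourselves much freedom in the choice of the path. The form $\eta(x,y)$ is closed on the curve, since its differential is $\imag(\frac{dx}{x}\wedge\frac{dy}{y})=0$. Put
\[
D=\{x\in\C: 0<|x|<1,\ \imag x\geq 0\},\qquad Z=\{(x,y)\in D\times\C: P(x,y)=0\}.
\]

\begin{pro}\label{pro path}
Let $\delta:(0,\infty)\to Z$ be a piecewise smooth path such that $\delta(t)\to(0,\infty)$ as $t\to0$ and $\delta(t)\to(0,0)$ as $t\to\infty$. Then $m(P)=\frac1\pi\int_\delta\eta(x,y)$.
\end{pro}

\begin{proof}
We have
\[
P=xy(x-1)\Bigl(y-\frac1y-R(x)\Bigr),\qquad R(x)=x-\frac1x+\frac1{1-x}.
\]
Note that $\imag R(x)$ has the sign of $\imag x$, and that $\real R(x)=\frac12$ when $|x|=1$, $x\neq1$. Hence for $w\in i\R$ the cubic
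\[
C_w(x)=x(x-1)(R(x)-w)=x^3-x^2-2x+1-wx(x-1)
\]
has no root on the unit circle (at $x=1$ its value is $-1$). The roots of $C_0$ lie in $(-2,-1)$, $(0,1)$ and $(1,2)$. By continuity, for every $w\in i\R$ there is exactly one root $\xi(w)$ of $C_w$ in the unit disc, and it is simple. We have $R(\xi(w))=w$ and $\xi(-w)=\overline{\xi(w)}$. Since $P=-y\,C_{y-1/y}(x)$ and $C_w(0)=1$, Jensen's formula gives
\begin{equation}\label{jensen}
m(P)=-\frac1\pi\int_0^\pi\log|\xi(2i\sin\theta)|\,d\theta .
\end{equation}

The surface $Z$ is the double cover $(2y-R)^2=R^2+4$ of the simply connected set $D$. The only zero of $R^2+4$ in $D$ is the interior point $\xi(2i)$, and it is simple. So $Z$ is smooth, connected and simply connected, and $\eta(x,y)$ has a primitive on $Z$. Near $x=0$ the two sheets are $y=xh(x)$ and $y=-1/(xh(x))$, with $h$ holomorphic and $h(0)=1$. On these sheets
\[
\eta(x,y)=\pm\eta(x,h)=O\bigl(\bigl|\log|x|\bigr|\bigr)\,|dx|,
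\]
so the primitive has finite limits at $(0,0)$ and at $(0,\infty)$. Therefore $\int_\delta\eta(x,y)$ does not depend on $\delta$.

The function $R$ increases from $-\infty$ to $0$ on $(0,\xi(0)]$. Above this interval lie two real arcs, one from $(0,\infty)$ to $(\xi(0),-1)$ and one from $(\xi(0),1)$ to $(0,0)$. Join them by the arc $(\xi(2i\sin\theta),e^{i\theta})$ of $Z$, where $\theta$ goes from $\pi$ to $0$. The form $\eta(x,y)$ vanishes on the real arcs, and its integral over the middle arc is $\pi m(P)$ by (\ref{jensen}).
\end{proof}

\section{Kronecker's limit formula}

From now on, all congruences are modulo $13$. For $\tau$ in the upper half-plane $\h$ we write $q^r=e^{2\pi ir\tau}$. We work on the vertical line
\[
\gamma:\quad \tau_t=\frac{-5+it}{13}\qquad(0<t<\infty),
\]
oriented by increasing $t$.

\begin{definition}
Let $V$ be the group of even functions $\phi:\Z/13\Z\to\Z$ with $\phi(0)=0$ and $\sum_{a=1}^6\phi(a)=0$. For $\phi\in V$, put
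\[
g_\phi(\tau)=q^{\nu(\phi)}\prod_{m\geq1}(1-q^m)^{\phi(m)},\qquad
\nu(\phi)=-\frac1{26}\sum_{a=1}^6\phi(a)\,a(13-a).
\]
\end{definition}

Recall the values $\zeta(0,r)=\frac12-r$ and $\zeta(-1,r)=-\frac12(r^2-r+\frac16)$ of the Hurwitz zeta function. The second one shows that $L(\phi,z)=\sum_{m\geq1}\phi(m)m^{-z}$ satisfies $L(\phi,-1)=-2\nu(\phi)$.

For $a\in\R$ and $u>0$, we consider the theta functions
\begin{align}
\label{A} A_a(u)&=\sum_{n\in a+13\Z}e^{-\pi n^2u^2}
=\frac1{13u}\Bigl(1+2\sum_{k\geq1}p^{k^2}\cos\frac{2\pi ka}{13}\Bigr),\\
\label{B} B_a(u)&=\sum_{n\in a+13\Z}nu\,e^{-\pi n^2u^2}
=\frac2{(13u)^2}\sum_{k\geq1}k\,p^{k^2}\sin\frac{2\pi ka}{13}.
\end{align}
Here $p=e^{-\pi/(13u)^2}$, and the second expressions come from Poisson summation. The function $A_a$ is even in $a$, and $B_a$ is odd in $a$. If $a\notin13\Z$, then $A_a$ and $B_a$ decay rapidly (faster than any power) as $u\to\infty$, while $A_a-\frac1{13u}$ and $B_a$ decay rapidly as $u\to0$. We also recall the elementary integral
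\begin{equation}\label{gauss}
\int_0^\infty e^{-\pi(\lambda^2u^2+\mu^2/u^2)}\,\frac{du}{u^2}=\frac{e^{-2\pi\lambda\mu}}{2\mu}\qquad(\lambda,\mu>0).
\end{equation}

The next statement is a form of Kronecker's limit formula, and the proof is the usual one.

\begin{pro}\label{pro kronecker}
For $\phi\in V$ and $t>0$, we have
\begin{align}
\label{log} \log|g_\phi(\tau_t)|&=-\int_0^\infty\sum_{a=1}^6\phi(a)A_a(tu)A_{5a}(u)\,\frac{du}u,\\
\label{arg} t\frac{d}{dt}\arg g_\phi(\tau_t)&=-2\pi\int_0^\infty\sum_{a=1}^6\phi(a)B_a(tu)B_{5a}(u)\,\frac{du}u .
\end{align}
\end{pro}

\begin{proof}
At $\tau_t$ we have $q=e^{-10\pi i/13}e^{-2\pi t/13}$. Expanding the logarithm of the product, we find that the left-hand sides are respectively
\begin{equation}\label{lhs}
-\frac{2\pi t}{13}\nu(\phi)-\sum_{m,k\geq1}\frac{\phi(m)}k\real q^{mk}
\qquad\text{and}\qquad
\frac{2\pi t}{13}\sum_{m,k\geq1}m\,\phi(m)\imag q^{mk}.
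\end{equation}
By parity, the sums under the integral signs are respectively
\[
\sum_{m\geq1}\phi(m)\,e^{-\pi m^2t^2u^2}A_{5m}(u)
\qquad\text{and}\qquad
\sum_{m\geq1}\phi(m)\,mtu\,e^{-\pi m^2t^2u^2}B_{5m}(u).
\]
Insert the Fourier series (\ref{A}) and (\ref{B}). By (\ref{gauss}) with $\lambda=mt$ and $\mu=k/13$, the terms of index $(m,k)$ with $k\geq1$ have integrals $\frac{\phi(m)}k\real q^{mk}$ and $-\frac{t}{13}m\,\phi(m)\imag q^{mk}$. Termwise integration is allowed because $\sum_{m,k} m|q|^{mk}<\infty$. This accounts for the two double series in (\ref{lhs}).

The constant term of (\ref{A}) contributes $\frac t{13}\int_0^\infty\vartheta(u)u^{-2}du$ to the first integral, where $\vartheta=\sum_{a=1}^6\phi(a)A_a$. Since $\phi$ has sum zero, $\vartheta$ decays rapidly at both ends. Thus
\[
\int_0^\infty\vartheta(u)u^z\frac{du}u=\tfrac12\pi^{-z/2}\Gamma(z/2)L(\phi,z)
\]
holds for all $z$ by analytic continuation. At $z=-1$ this is $-\pi L(\phi,-1)=2\pi\nu(\phi)$, which gives the remaining term of (\ref{lhs}).
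\end{proof}

\begin{lem}\label{lem positive}
For $u>0$ we have $A_1(u)>A_2(u)>\dots>A_6(u)>0$. For $1\leq a\leq6$ we have
\[
B_a(u)\geq0\qquad\text{and}\qquad\int_0^\infty B_a(u)\frac{du}u=\frac{13-2a}{26}.
\]
\end{lem}

\begin{proof}
Jacobi's triple product, applied to (\ref{A}), reads
\[
A_a(u)=\frac1{13u}\prod_{k\geq1}(1-p^{2k})\Bigl(1+2p^{2k-1}\cos\frac{2\pi a}{13}+p^{4k-2}\Bigr).
\]
All factors are positive, so $A_a(u)$ is strictly decreasing for $a\in[0,\frac{13}2]$. Hence $B_a=-\frac1{2\pi u}\,\partial A_a/\partial a\geq0$ on this interval. Finally, take $z=0$ in
\[
\int_0^\infty B_a(u)u^z\frac{du}u=\frac{\Gamma(\frac{z+1}2)}{2\,\pi^{(z+1)/2}\,13^z}\Bigl(\zeta\bigl(z,\tfrac a{13}\bigr)-\zeta\bigl(z,1-\tfrac a{13}\bigr)\Bigr).\qedhere
\]
\end{proof}

\section{Locating Deninger's cycle}

We now parametrize the curve $P=0$ and show that Proposition \ref{pro path} applies to the image of $\gamma$. Define $\alpha,\chi\in V$ by the following table, in which we also record multiplication by $5$:
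\[
\begin{array}{c|rrrrrr}
a&1&2&3&4&5&6\\\hline
5a&5&-3&2&-6&-1&4\\
\alpha(a)&0&1&1&-1&0&-1\\
\chi(a)&1&-1&1&1&-1&-1
\end{array}
\]
Thus $\chi$ is the Legendre symbol, and
\begin{equation}\label{five}
\alpha(5a)=\alpha(a),\qquad\chi(5a)=-\chi(a).
\end{equation}
The numbers $a(13-a)$ are $12,22,30,36,40,42$, so $\nu(\alpha)=\nu(\chi)=1$. Writing
\[
[a]=[13-a]=\prod_{n\geq0}(1-q^{13n+a})(1-q^{13n+13-a})\qquad(1\leq a\leq12),
\]
we put
\[
x=-g_\alpha=-q\,\frac{[2][3]}{[4][6]},\qquad y=-g_\chi=-q\,\frac{[1][3][4]}{[2][5][6]}.
\]
Up to an automorphism of $X_1(13)$, these are the units used in \cite{lecacheux,brunault13}. We check their equation directly.

\begin{lem}\label{lem equation}
We have $P(x,y)=0$ on $\h$.
\end{lem}

\begin{proof}
Weierstrass's three-term identity (see \cite[\S2 and \S5]{koornwinder}), with nome $q^{13}$, gives
\[
[a+c][a-c][b+d][b-d]-[a+d][a-d][b+c][b-c]=q^{b-c}[a+b][a-b][c+d][c-d]
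\]
for integers $a>b>c>d\geq0$ with $a+b<13$. The choices $(a,b,c,d)=(5,3,2,1)$, $(6,5,3,0)$ and $(4,2,1,0)$ yield respectively
\[
1-x=\frac{[2][3]}{[1][5]},\qquad
1+xy=\frac{[3][4][5]}{[2][6]^2},\qquad
1-\frac yx=q\,\frac{[1]^2[6]}{[2][3][5]}.
\]
(The first specialization also appears in \cite[Lemma 2.1]{hb}.) The product of the three right-hand sides is $-y$. The lemma follows, because $P=xy+(1-x)(1+xy)(x-y)$.
\end{proof}

\begin{pro}\label{pro cycle}
We have $m(P)=\frac1\pi\int_\gamma\eta(g_\alpha,g_\chi)$.
\end{pro}

\begin{proof}
Since $\eta(x,y)=\eta(g_\alpha,g_\chi)$, it suffices to show that $\delta(t)=(x(\tau_t),y(\tau_t))$ satisfies the hypotheses of Proposition \ref{pro path}.

\emph{The endpoints.} Clearly $\delta(t)\to(0,0)$ as $t\to\infty$. Write (\ref{log}) at $1/t$, and substitute $u\mapsto tu$ and $a\mapsto\pm5a$. Using $5^2\equiv-1$ and (\ref{five}), we get $|x(\tau_{1/t})|=|x(\tau_t)|$ and $|y(\tau_{1/t})|=|y(\tau_t)|^{-1}$. So $\delta(t)\to(0,\infty)$ as $t\to0$.

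\emph{The modulus of $x$.} For $\phi=\alpha$, the sum in (\ref{log}) is
\[
\bigl(A_2(tu)A_3(u)-A_4(tu)A_6(u)\bigr)+\bigl(A_3(tu)A_2(u)-A_6(tu)A_4(u)\bigr).
\]
Both brackets are positive by Lemma \ref{lem positive}, so $|x(\tau_t)|<1$.

\emph{The argument of $x$.} As $x\sim-q$, there is a continuous determination of $\arg x(\tau_t)$ which tends to $3\pi/13$ as $t\to\infty$. For $\phi=\alpha$, the sum in (\ref{arg}) is
\[
\bigl(B_3(tu)B_2(u)+B_4(tu)B_6(u)\bigr)-\bigl(B_2(tu)B_3(u)+B_6(tu)B_4(u)\bigr).
\]
By Lemma \ref{lem positive}, each bracket is non-negative, and its integral over $(0,\infty)^2$ against $\frac{dt}t\frac{du}u$ is $(9\cdot7+5\cdot1)/26^2=17/169$. Integrating (\ref{arg}) from $t$ to $\infty$, we obtain
\[
\Bigl|\arg x(\tau_t)-\frac{3\pi}{13}\Bigr|\leq\frac{34\pi}{169}<\frac{3\pi}{13}.
\]
Thus $\imag x(\tau_t)>0$, and $\delta$ lies in $Z$ by Lemma \ref{lem equation}.
\end{proof}

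\section{The Rogers--Zudilin method}

In this section we turn the integral along $\gamma$ into the Mellin transform of a modular form. By Proposition \ref{pro kronecker} the integrand involves four theta functions, and we pair them in a different way.

\begin{definition}
For $a,b\not\equiv0$ and $\phi,\psi\in V$, put
\[
E_{a,b}(\tau)=\sum_{\substack{m,n\in\Z\\ m\equiv a,\ n\equiv b}}\sgn(n)\,q^{|mn|/13},\qquad
G_{\phi,\psi}=\sum_{a,b=1}^6\phi(a)\psi(b)\,E_{a,5b}\,E_{5a,b}.
\]
\end{definition}

The series $E_{a,b}$ is even in $a$ and odd in $b$. So the summand of $G_{\phi,\psi}$ depends only on the classes of $a$ and $b$ in $(\Z/13\Z)^\times/\pm1$.

\begin{pro}\label{pro fubini}
For $\phi,\psi\in V$, we have
\[
\int_\gamma\log|g_\phi|\darg g_\psi=\frac\pi2\int_0^\infty G_{\phi,\psi}(is)\,\frac{ds}s,
\]
and both integrals converge absolutely.
\end{pro}

\begin{proof}
Let $K(t,u)=\sum_{a=1}^6\phi(a)A_a(tu)A_{5a}(u)$. By Proposition \ref{pro kronecker}, the left-hand side is
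\begin{equation}\label{triple}
2\pi\iiint_{(0,\infty)^3}K(t,u)\sum_{b=1}^6\psi(b)B_b(tv)B_{5b}(v)\,\frac{dt}t\frac{du}u\frac{dv}v .
\end{equation}
We first check that this converges absolutely. For $a\not\equiv0$, the estimates $A_a(u)=O(1/u)$ and $A_a(u)=\frac1{13u}+O(u^2)$ hold on all of $(0,\infty)$. The first gives $K(t,u)=O(t^{-1}u^{-2})$. Since $\phi$ has sum zero, the two together give $K(t,u)=O((t^2+t^{-1})u)$. Splitting at $u=1$, we get $\int_0^\infty|K(t,u)|\frac{du}u=O(t^2+t^{-1})$. This is enough, because $B_b(tv)B_{5b}(v)$ decays rapidly when $tv$ or $v$ tends to $0$ or $\infty$.

Now take $s=tuv$, $v$ and $w=tv$ as variables. The measure becomes $\frac{ds}s\frac{dv}v\frac{dw}w$, and $tu=s/v$, $u=s/w$. By Fubini's theorem, (\ref{triple}) equals the absolutely convergent integral
\[
2\pi\int_0^\infty\sum_{a,b=1}^6\phi(a)\psi(b)
\Bigl(\int_0^\infty A_a(s/v)B_{5b}(v)\frac{dv}v\Bigr)
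\Bigl(\int_0^\infty A_{5a}(s/w)B_b(w)\frac{dw}w\Bigr)\frac{ds}s .
\]
The inner integrals are computed termwise by (\ref{gauss}), with $u=1/v$:
\[
\int_0^\infty A_a(s/v)B_b(v)\frac{dv}v
=\sum_{m\equiv a,\ n\equiv b}n\,\frac{e^{-2\pi|mn|s}}{2|n|}=\frac12E_{a,b}(13is).
\]
Replacing $s$ by $s/13$ finishes the proof.
\end{proof}

For $d\not\equiv0$, choose $\sigma_d\in\SL_2(\Z)$ congruent to $\left(\begin{smallmatrix}d&0\\0&d^{-1}\end{smallmatrix}\right)$, and put $\phi_d(a)=\phi(d^{-1}a)$.

\begin{lem}\label{lem modular}
For $\phi,\psi\in V$, we have $G_{\phi,\psi}\in M_2(\Gamma(13))$ and $G_{\phi,\psi}|\sigma_d=G_{\phi_d,\psi_d}$.
\end{lem}

\begin{proof}
Let $\omega=e^{2\pi i/13}$. Hecke's Eisenstein series of weight $1$ (see \cite[Chap.~VII, \S2]{schoeneberg}) are forms $H_{(b,c)}\in M_1(\Gamma(13))$, indexed by $(\Z/13\Z)^2$, such that $H_{(b,c)}|\sigma=H_{(b,c)\sigma}$ for all $\sigma\in\SL_2(\Z)$. After division by a common constant, their expansions for $1\leq b\leq12$ are
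\[
H_{(b,c)}=\frac12-\frac b{13}+\sum_{\substack{m,n\geq1\\ n\equiv b}}\omega^{cm}q^{mn/13}-\sum_{\substack{m,n\geq1\\ n\equiv-b}}\omega^{-cm}q^{mn/13}.
\]
It follows that $E_{a,b}=\frac1{13}\sum_{c\bmod13}(\omega^{ac}+\omega^{-ac})H_{(b,c)}$. Hence $E_{a,b}\in M_1(\Gamma(13))$ and $E_{a,b}|\sigma_d=E_{da,db}$, which gives the lemma.
\end{proof}

\section{Proof of the main theorem}

Put $F=\frac14(G_{\alpha,\chi}-G_{\chi,\alpha})$. Propositions \ref{pro cycle} and \ref{pro fubini} give
\begin{equation}\label{mP}
m(P)=2\int_0^\infty F(is)\,\frac{ds}s,
\end{equation}
and it remains to identify $F$ with $f$. Let $\Lambda$ be the lattice of all $(n_1,n_2)\in\Z^2$ with $n_2\equiv5n_1$, and let $\Lambda^+$ be the set of its points with $n_1,n_2>0$.

\begin{lem}\label{lem expansion}
We have
\begin{equation}\label{F}
F=\sum_{k,n\in\Lambda^+}\alpha(k_1)\chi(n_1)\,q^{(k_1n_1+k_2n_2)/13}=2q-3q^2+O(q^3),
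\end{equation}
and all the exponents are integers.
\end{lem}

\begin{proof}
By definition, $16F=\sum_{a,b\not\equiv0}\alpha(a)\chi(b)(E_{a,5b}E_{5a,b}-E_{b,5a}E_{5b,a})$. Replacing $b$ by $-5b$ and using (\ref{five}), we get
\begin{align*}
16F&=\sum_{a,b\not\equiv0}\alpha(a)\chi(b)\bigl(E_{a,b}E_{5a,5b}+E_{b,a}E_{5b,5a}\bigr)\\
&=\sum_{k,n\in\Lambda}\alpha(k_1)\chi(n_1)\bigl(\sgn(n_1n_2)+\sgn(k_1k_2)\bigr)\,q^{(|k_1n_1|+|k_2n_2|)/13}.
\end{align*}
A term vanishes unless $k$ and $n$ lie in equal or opposite open quadrants. The rotation $(n_1,n_2)\mapsto(n_2,-n_1)$ preserves $\Lambda$. By (\ref{five}), a term is unchanged when we rotate both $k$ and $n$, and also when we replace $n$ by $-n$. So the eight possible pairs of quadrants contribute equally, which proves the first equality. The exponents are integers because $k_1n_1+k_2n_2\equiv26k_1n_1\equiv0$.

In a non-zero term of (\ref{F}) we have $\alpha(k_1)=\alpha(k_2)\neq0$, hence $k_1,k_2\geq2$. If the exponent is at most $2$, this forces $n_1+n_2\leq13$. There are six such points $n\in\Lambda^+$, and we list the corresponding $k$ with $k_1,k_2\geq2$:
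\[
\begin{array}{c|r|c|c|c}
n&\chi(n_1)&k\text{ with exponent }1&k\text{ with exponent }2&\text{contribution}\\\hline
(1,5)&1&(3,2)&(6,4),\ (11,3),\ (16,2)&q+q^2\\
(2,10)&-1&&(3,2)&-q^2\\
(3,2)&1&(3,2)&(2,10),\ (4,7),\ (6,4)&q-q^2\\
(4,7)&1&&(3,2)&q^2\\
(6,4)&-1&&(3,2)&-q^2\\
(8,1)&-1&&(2,10),\ (3,2)&-2q^2
\end{array}
\]
The last column adds up to $2q-3q^2$.
\end{proof}

\begin{lem}\label{lem cusp}
We have $F\in S_2(\Gamma_1(13))$.
\end{lem}

\begin{proof}
The form $F$ is modular for $\Gamma(13)$ by Lemma \ref{lem modular} and has period $1$ by Lemma \ref{lem expansion}, so it is modular for $\Gamma_1(13)$. The group $\Gamma_0(13)=\bigcup_d\Gamma_1(13)\sigma_d$ has only the cusps $\infty$ and $0$. We must therefore show that each form
\[
F|\sigma_d=\tfrac14(G_{\alpha_d,\chi_d}-G_{\chi_d,\alpha_d})
\]
vanishes at $\infty$ and at $0$. It vanishes at $\infty$ because the $E_{a,b}$ do. If it did not vanish at $0$, we would have $(F|\sigma_d)(is)\sim c\,s^{-2}$ as $s\to0$, with $c\neq0$. This contradicts the convergence of $\int_0^\infty(F|\sigma_d)(is)\frac{ds}s$ given by Proposition \ref{pro fubini}.
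\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first two Fourier coefficients $a_1$ and $a_2$ are independent linear forms on $S_2(\Gamma_1(13))$. Otherwise, evaluating at $f$, we would get $a_2=-\frac32a_1$ identically, and a normalized eigenform would have the coefficient $-\frac32$, which is not an algebraic integer. Since the space has dimension $2$, Lemmas \ref{lem expansion} and \ref{lem cusp} show that $F=f$. Letting $z\to0$ in
\[
\int_0^\infty f(is)\,s^z\frac{ds}s=(2\pi)^{-z}\Gamma(z)L(f,z),
\]
we see that the integral in (\ref{mP}) is $L'(f,0)$. Hence $m(P)=2L'(f,0)$.
\end{proof}

\begin{remark}
After antisymmetrization in $\phi$ and $\psi$, Proposition \ref{pro fubini} is a case of the Mellit--Brunault formula in the form of \cite[Thm 1]{siegel}. Our regrouping of the theta functions plays the role of the exchange of summation indices introduced in \cite{rz}; a version of that exchange in terms of Mellin transforms is given in \cite{dns}. Integrals of theta functions of weights $\frac12$ and $\frac32$ were applied to Mahler measures in \cite[\S3]{gr}. The total variation of the argument of a Siegel unit, which underlies the last step of Proposition \ref{pro cycle}, is computed by another method in \cite[\S1]{siegel}.
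\end{remark}

\begin{thebibliography}{99}

\bibitem{boyd} D.~W. Boyd, \emph{Mahler's measure and special values of $L$-functions}, Experiment. Math. \textbf{7} (1998), 37--82.

\bibitem{brunault13} F.~Brunault, \emph{On the Mahler measure associated to $X_1(13)$}, arXiv:1503.04631 (2015).

\bibitem{siegel} F.~Brunault, \emph{Regulators of Siegel units and applications}, J. Number Theory \textbf{163} (2016), 542--569; arXiv:1504.08127.

\bibitem{deninger} C.~Deninger, \emph{Deligne periods of mixed motives, $K$-theory and the entropy of certain $\Z^n$-actions}, J. Amer. Math. Soc. \textbf{10} (1997), 259--281.

\bibitem{dns} N.~Diamantis, M.~Neururer and F.~Str\"omberg, \emph{A correspondence of modular forms and applications to values of $L$-series}, Res. Number Theory \textbf{1} (2015).

\bibitem{gr} J.~Guillera and M.~Rogers, \emph{Mahler measure and the WZ algorithm}, arXiv:1006.1654.

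\bibitem{hb} C.~Hakimoglu-Brown, \emph{A Fricke transformation for cubic-residue eta products of level 13}, arXiv:2609.06804 (2026).

\bibitem{koornwinder} T.~H. Koornwinder, \emph{On the equivalence of two fundamental theta identities}, Anal. Appl. (Singap.) \textbf{12} (2014), 711--725.

\bibitem{lecacheux} O.~Lecacheux, \emph{Unit\'es d'une famille de corps cycliques r\'eels de degr\'e $6$ li\'es \`a la courbe modulaire $X_1(13)$}, J. Number Theory \textbf{31} (1989), 54--63.

\bibitem{rz} M.~Rogers and W.~Zudilin, \emph{From $L$-series of elliptic curves to Mahler measures}, Compos. Math. \textbf{148} (2012), 385--414.

\bibitem{schoeneberg} B.~Schoeneberg, \emph{Elliptic modular functions: an introduction}, Grundlehren Math. Wiss. \textbf{203}, Springer, 1974.

\bibitem{zudilin} W.~Zudilin, \emph{Regulator of modular units and Mahler measures}, Math. Proc. Cambridge Philos. Soc. \textbf{156} (2014), 313--326.

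\end{thebibliography}

\end{document}
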